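\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,indentfirst}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Alt}{\operatorname{Alt}}
\begin{document}

\begin{center}
{\Large\bf Analytic continuation of the energy levels\\[1mm] of the confluent Heun equation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
For Ushveridze's trigonometric potentials, the Schr\"odinger equation is a confluent Heun equation whose eigenfunctions are finite or infinite power series. We determine, for all admissible real parameters, which energies are analytic continuations of one another in the coupling constant. The finite-series energies, when present, are the $N+1$ lowest ones and form one nonsingular plane curve of genus $N(N-1)/2$. The infinite-series energies are branches of a single function, except in two explicit families where there are exactly two functions. Every even permutation of finitely many branches of such a function is produced by a closed path. Consequently, the infinite-series energies are algebraically independent and none of them can be expressed by quadratures. The results cover the Whittaker-Hill equation and the spin-weighted spheroidal equation.
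\end{abstract}

\tableofcontents

\section{Introduction}

We study the energies which belong to the power series solutions of the confluent Heun equation (CHE), regarded as functions of a complex coupling constant $t$. The starting point is the Schr\"odinger equation
\begin{equation}\label{schr}
\frac{d^2\psi}{du^2}+\big[\E-\mathcal V(u)\big]\psi=0,\qquad 0<u<\frac{\pi}{2},
\end{equation}
with the potential
\begin{equation}\label{pot}
\mathcal V(u)=\frac{(a-\frac12)(a-\frac32)}{\cos^2u}+\frac{(b-\frac12)(b-\frac32)}{\sin^2u}
+t^2\sin^2u\cos^2u+4\kappa t\sin^2u ,
\end{equation}
where $a>0$, $b>0$ and $\kappa$ is real. This family contains both classes of Ushveridze's quasi-exactly solvable (QES) trigonometric potentials \cite{ush}. The substitutions
\begin{equation}\label{subs}
z=\cos^2u,\qquad \psi=z^{\frac a2-\frac14}(1-z)^{\frac b2-\frac14}\,U(z)
\end{equation}
lead to the CHE
\begin{equation}\label{che}
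z(z-1)U''+\big[(a+b)z-a\big]U'
+\Big[\tfrac{(a+b-1)^2-\E}{4}-\kappa t(z-1)-\tfrac{t^2}{4}z(z-1)\Big]U=0 .
\end{equation}
We call $\E$ an eigenvalue if Eq.~(\ref{che}) has a nonzero entire solution. The conditions $a,b>0$ make $\psi$ square integrable; it is bounded when $a,b\geq 1/2$.

Figueiredo \cite{fig} treated these potentials by means of the Baber-Hass\'e power series \cite{baber}. He found that finite series exist for special parameters and that convergent infinite series exist alongside them. The energies of the latter were left as roots of a transcendental equation. It remained to decide how these energies are related to each other, and whether any of them can also be found in closed form.

For real $t$ the eigenvalues, or levels, are simple: $\E_0(t)<\E_1(t)<\cdots$. Continuation along closed paths in the $t$-plane permutes them. Let $G$ be the resulting group of permutations of the indices $n=0,1,2,\dots$. Its orbits correspond to the irreducible components of the spectral curve
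\[
\Sigma=\{(t,\E)\in\C^2:\ \E\text{ is an eigenvalue}\}.
\]
For an infinite set $O$, let $\Alt(O)$ be the group of even permutations which move finitely many elements of $O$. Put
\begin{equation}\label{N}
N=\begin{cases}|\kappa|-\frac{a+b}{2},&\text{if this is a non-negative integer},\\ -1,&\text{otherwise},\end{cases}
\end{equation}
and call the parameters \emph{exceptional} if
\begin{equation}\label{exc}
[\,a=b,\ \ \kappa=0\,]\qquad\text{or}\qquad[\,a=b=1,\ \ \kappa\text{ an integer}\,].
\end{equation}

\medskip\noindent
{\bf Theorem.} {\it Let $a>0$, $b>0$ and let $\kappa$ be real.
\begin{itemize}
\item[(i)] For real $t\neq0$, finite series occur precisely for $\E_0,\dots,\E_N$. If $N\geq0$, these levels form one orbit of $G$. They describe a nonsingular projective plane curve of degree $N+1$ and genus $N(N-1)/2$.
\item[(ii)] The levels with $n>N$ form one orbit, unless the parameters are exceptional. In that case they form exactly two orbits, one with $n$ even and one with $n$ odd.
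\item[(iii)] For each infinite orbit $O$, every permutation in $\Alt(O)$ is produced by a closed path which leaves all levels outside $O$ unchanged.
\end{itemize}}

The closest earlier result is Sch\"afke's theorem that the Mathieu eigenvalues of one symmetry type are branches of one function \cite[pp.~88--89]{msw}. This is statement (ii) for $\kappa=0$ and $a=b\in\{1/2,3/2\}$. His method was developed by Volkmer \cite{volkmer} and applied to certain tridiagonal matrices by Djakov and Mityagin \cite{dm}. For the quartic oscillator the analogous property was discovered by Bender and Wu \cite{bw} and proved by Eremenko and Gabrielov \cite{eg1}, who also proved the irreducibility of the algebraic parts of the QES sextic and quartic spectra \cite{eg2}. For polynomial solutions of a special double-confluent Heun equation, irreducibility and genus are treated in Refs.~\cite{gn,gl}. Branch points of spheroidal eigenvalues were studied numerically and asymptotically by Hunter and Guerrieri \cite{hg}; see Ref.~\cite{bcc} for nonzero spin.

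We know of no earlier classification for the family (\ref{pot}), and of no proof of (iii) even for the Mathieu equation. We have not been able to check how far Refs.~\cite{msw,volkmer} go for the spheroidal equation, and we claim no priority for that particular case of (ii).

Section 2 proves (i) and reduces the other statements to the case without finite series. Section 3 gives the characteristic equation for large complex $t$. Section 4 solves it for $t$, instead of $\E$, and deduces (ii) and (iii). Sections 5 and 6 apply the theorem to trigonometric and hyperbolic potentials, and Sec.~7 lists what remains open.

\section{Power series solutions and spectrum of the CHE}

\subsection{Forms of the equation}

If $U=e^{tz/2}F$, Eq.~(\ref{che}) becomes $L_tF=\lambda F$, where
\begin{equation}\label{L}
\begin{gathered}
L_t=-z(1-z)\frac{d^2}{dz^2}-\big[a-(a+b)z+tz(1-z)\big]\frac{d}{dz}-\ell tz,\\
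\ell=\kappa-\frac{a+b}2,\qquad \lambda=\frac{\E-(a+b-1)^2}{4}+t\Big(\frac a2-\kappa\Big).
\end{gathered}
\end{equation}
The Baber-Hass\'e series $F=\sum c_nz^n$ satisfies, with $c_{-1}=0$,
\begin{equation}\label{rec}
(n+1)(n+a)c_{n+1}+\big[\lambda-n(n+a+b-1-t)\big]c_n+t(\ell+1-n)c_{n-1}=0 .
\end{equation}
Thus an entire solution is unique up to a factor, and $F(0)\neq0$. Likewise $F(1)\neq0$.

The potential is unchanged by
\begin{equation}\label{flip}
(t,\kappa)\mapsto(-t,-\kappa).
\end{equation}
This gives a second series, with the factor $e^{-tz/2}$. We speak of a finite-series level when one of the two series terminates. The symmetry (\ref{flip}) also shows that $\kappa$ and $-\kappa$ give the same group $G$.

For $t\neq0$ we define $\nu$, $k_0$ and $k_1$ by
\begin{equation}\label{nu}
\E=4t\nu+(a+b-1)^2-2ab,\qquad k_0=\nu-\kappa,\qquad k_1=\nu .
\end{equation}
Then $Y=z^{a/2}(1-z)^{b/2}U$ satisfies
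\begin{equation}\label{normal}
Y''=QY,\qquad Q=\frac{t^2}{4}-\frac{tk_0}{z}-\frac{tk_1}{1-z}+\frac{a(a-2)}{4z^2}+\frac{b(b-2)}{4(1-z)^2}.
\end{equation}

\subsection{Completeness and continuation of the levels}

For $t=0$, the Jacobi polynomials $U=P_n^{(a-1,b-1)}(1-2z)$ give an orthogonal basis of $L^2(0,\pi/2)$, with $\E_n(0)=(2n+a+b-1)^2$. Let $H_0$ be the self-adjoint operator with these eigenfunctions and eigenvalues, and let
\[
H(t)=H_0+t^2z(1-z)+4\kappa t(1-z).
\]
The eigenvalues of $H(t)$ are exactly those defined in Sec.~1. Indeed, an entire solution of Eq.~(\ref{che}) gives an eigenvector, by integration by parts against the basis. Conversely, $H(t)-H_0$ is bounded and has five diagonals in this basis. Hence the norm $\epsilon_n$ of the part of an eigenvector with indices $\geq n$ satisfies $\epsilon_n\leq Cn^{-2}\epsilon_{n-2}$ for large $n$. The Jacobi coefficients then decrease faster than any geometric progression, so $U$ is entire.

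For real $t$ the operator is self-adjoint with compact resolvent. Its eigenvalues are simple by Eq.~(\ref{rec}), and the series solutions form a complete orthogonal system.

The gaps of $H_0$ tend to infinity, while $H(t)-H_0$ is uniformly bounded on each disc $|t|<t_*$. By analytic perturbation theory \cite[Chap.~VII]{kato}, all but finitely many $\E_n$ remain simple and holomorphic in the disc. The others are the roots of a monic polynomial with holomorphic coefficients, whose discriminant has no real zeros. Therefore the set $X$ of values of $t$ with an algebraically multiple eigenvalue is closed, discrete and disjoint from the real axis.

The part $\Sigma^\circ$ of $\Sigma$ lying over $\C\setminus X$ is thus a covering. The group $G$ is its monodromy group, the orbits correspond to its connected components, and
\begin{equation}\label{finitary}
\text{each element of $G$ moves only finitely many levels.}
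\end{equation}
Any real $t$ may serve as base point.

\subsection{Finite series and their removal}

For $t\neq0$, Eq.~(\ref{rec}) shows that a polynomial $F$ must have degree $\ell$. Together with (\ref{flip}), this excludes finite series when $N=-1$.

Let now $N\geq0$ and, by (\ref{flip}), $\ell=N$. Then $L_t$ preserves the space $\mathcal P_N$ of polynomials of degree at most $N$. At $t=0$ its eigenvalues on $\mathcal P_N$ correspond to $\E_0,\dots,\E_N$. Since levels do not meet for real $t$, the same holds for all real $t$. This is the first assertion of (i).

For the other levels we use the known fact that, in this situation, the derivative of order $m=N+1$ again satisfies a CHE \cite{fiziev}. When $(\lambda-L_t)F=0$ is differentiated $m$ times, the coefficient of $F^{(m-1)}$ is $mt(\ell-m+1)=0$. What remains is the same equation for $F^{(m)}$, with
\[
(a,b,\ell,\lambda)\mapsto\big(a+m,\ b+m,\ \ell-2m,\ \lambda+mt-m(m+a+b-1)\big).
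\]
For the levels above $\E_N$ we have $F^{(m)}\not\equiv0$. Converting $\lambda$ to $\E$, and fixing the index by continuity from $t=0$, we obtain
\begin{equation}\label{shift}
\E_{n+m}(t;a,b,\kappa)=\E_n(t;a+m,b+m,\kappa-m)+2mt,\qquad n\geq0 .
\end{equation}
Here $\kappa-m=(a+b)/2-1$, so the problem on the right has no finite series. It is exceptional only if $a=b=1$, that is, exactly when the problem on the left is exceptional.

It is therefore sufficient to prove (ii) and (iii) for $N=-1$. For (ii) this is immediate from Eq.~(\ref{shift}). For (iii), observe that the elements of $G$ which fix $0,\dots,N$ form a subgroup of finite index. The groups $\Alt(O)$ are infinite and simple, so they have no proper subgroups of finite index. Hence all their elements are still produced by this subgroup.

\subsection{The curve of the finite series}

Let $\ell=N\geq0$ and write $L_t=L_0+tL'$, where $L'=-z(1-z)\,d/dz-Nz$. Put $P(t,\lambda)=\det(\lambda-L_t)$, the determinant being taken on $\mathcal P_N$. Since $L'z^n=-nz^n+(n-N)z^{n+1}$, the terms of highest degree in $P$ are $\prod_{n=0}^N(\lambda+nt)$. The curve $P=0$ thus has degree $N+1$ and is nonsingular at infinity. It is also nonsingular over $t=0$, where the roots are simple.

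Suppose that $(t,\lambda)$ is a singular point with $t\neq0$, and let $F\in\mathcal P_N$ be the eigenvector. The adjugate of $\lambda-L_t$ has rank one. It has the form $f\mapsto\chi(f)F$, where the kernel of the functional $\chi$ is the range of $\lambda-L_t$. We have $\partial_\lambda P=\chi(F)$ and $\partial_tP=-\chi(L'F)$. Hence both $F$ and $L'F$ belong to that range.

Choose a non-real direction $e^{i\theta}$ with $\operatorname{Re}(te^{i\theta})<0$. Let $C_0$ and $C_1$ be the rays in this direction from $z=0$ and $z=1$. For polynomials $f$ define
\[
\langle f\rangle_j=\int_{C_j}wF^2f\,dz,\qquad w=z^{a-1}(1-z)^{b-1}e^{tz},\qquad j=0,1,
\]
with any fixed branches. From $wL_tf=-[z(1-z)wf']'-Ntzwf$ we get $\int_{C_j}wF(\lambda-L_t)f\,dz=0$; the boundary terms vanish because $a,b>0$. We apply this to $F$ and $L'F$, integrating once more by parts in the second case, and find
\begin{equation}\label{mom}
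\langle1\rangle_j=0,\qquad \big\langle a-(a+b+2N)z+tz(1-z)\big\rangle_j=0,\qquad j=0,1 .
\end{equation}
Take a nontrivial combination $\langle\cdot\rangle=\alpha_0\langle\cdot\rangle_0+\alpha_1\langle\cdot\rangle_1$ with $\langle z\rangle=0$. By Eqs.~(\ref{mom}), it annihilates $1$, $z$ and $z^2$.

Next, $y=Y^2=z(1-z)wF^2$ satisfies $y'''=4Qy'+2Q'y$. Therefore
\begin{equation}\label{virial}
\big[fy''-f'y'+f''y-4Qfy\big]'=y\,\big(f'''-4Qf'-2Q'f\big).
\end{equation}
Let $f=z^{n+1}(1-z)$ with $n\geq0$. At $z=0$, the term in $z^{a-1}$ inside the square brackets carries the factor $a(a-1)-a-a(a-2)=0$. So the bracket vanishes at $z=0$, and similarly at $z=1$. On the right-hand side the double poles of $4Qf'$ and $2Q'f$ cancel. Thus
\[
R_n=z(1-z)\big(4Qf'+2Q'f-f'''\big)=(n+2)t^2z^{n+3}+\cdots
\]
is a polynomial of degree $n+3$, and $\langle R_n\rangle=0$. By induction, $\langle\cdot\rangle$ annihilates every polynomial.

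Consider now the integrals
\[
I_j(s)=\int_{C_j}z^{a-1}(1-z)^{b-1}F^2e^{sz}dz,\qquad \operatorname{Re}(se^{i\theta})<0 .
\]
All derivatives of $\alpha_0I_0+\alpha_1I_1$ vanish at $s=t$, so this function is zero. Let $s\to\infty$ along a ray of the half-plane with $\operatorname{Re}s\neq0$. As $F(0)F(1)\neq0$, Watson's lemma shows that $I_0$ and $I_1$ are asymptotic to nonzero multiples of $s^{-a}$ and $e^ss^{-b}$. They are linearly independent, which is a contradiction.

The projective curve is therefore nonsingular. By B\'ezout's theorem it is irreducible, and its genus is $N(N-1)/2$. Since $(t,\lambda)\mapsto(t,\E)$ is an invertible affine map, statement (i) is proved.

\section{The characteristic equation for large coupling}

For large real coupling, the approximation of eigenfunctions by confluent hypergeometric functions at the two ends is classical; see, for example, Ref.~\cite{co}. We need a version which holds beyond the imaginary axis, in the sector
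\[
S=\{t:\ |t|>T,\ -\pi/6<\arg t<2\pi/3\}.
\]
Throughout, $|\nu|<M$, where $M$ is arbitrary but fixed, and $T$ is large. Powers and $\log t$ have their principal values. With $x=tz$, Eq.~(\ref{normal}) reads
\begin{equation}\label{xeq}
\frac{d^2Y}{dx^2}=\Big[\frac14-\frac{k_0}{x}-\frac{k_1}{t-x}+\frac{a(a-2)}{4x^2}+\frac{b(b-2)}{4(t-x)^2}\Big]Y .
\end{equation}
It is invariant under
\begin{equation}\label{refl}
x\leftrightarrow t-x,\qquad (k_0,a)\leftrightarrow(k_1,b).
\end{equation}

\subsection{Solutions recessive at infinity}

Put $\eta(x)=\operatorname{Im}(e^{i\pi/4}x)$, so that $\eta(t)>|t|/4$ in $S$. The strip $R<\eta(x)<\eta(t)-R$ is invariant under (\ref{refl}). It consists of lines of direction $e^{-i\pi/4}$ whose distances from $0$ and $t$ exceed $R$. In the strip let
\[
\varphi=e^{-x/2}x^{k_0}(t-x)^{-k_1},\qquad p=\frac{\varphi'}{\varphi}=-\frac12+\frac{k_0}{x}+\frac{k_1}{t-x},
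\]
and let $r$ be the bracket in Eq.~(\ref{xeq}) minus $p^2+p'$. Then $r=O(|x|^{-2}+|t-x|^{-2})$, so the integral of $|r|$ over each line is $O(1/R)$.

We use the standard method of integral equations \cite{olver}. The function $Y_+=\varphi v$ solves Eq.~(\ref{xeq}) if $(\varphi^2v')'=r\varphi^2v$, and this follows from
\begin{equation}\label{volt}
v(x)=1+\int_x^{x+\infty e^{-i\pi/4}}K(x,y)\,r(y)\,v(y)\,dy,\qquad
K(x,y)=\int_x^y\frac{\varphi(y)^2}{\varphi(s)^2}\,ds .
\end{equation}
Fix $R$ large. Then $|p+\frac12|\leq\frac14$, whence $\operatorname{Re}(pe^{-i\pi/4})<-1/10$. The integrand of $K$ is bounded by $e^{-|y-s|/5}$, and $|K|\leq5$. The iteration series for Eq.~(\ref{volt}) is therefore dominated by a geometric series. Its sum is holomorphic in $(x,t,\nu)$, and $v-1$ and $v'$ are $O(1/R)$.

Let $Y_-$ be the image of $Y_+$ under (\ref{refl}). Since $Y_\pm'/Y_\pm=\pm p+O(1/R)$ and $|p|\geq1/4$, these two solutions are linearly independent.

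Now fix $x$ with $\eta(x)>R$, and let $t\to\infty$ in $S$ while $\nu$ tends to a limit. On the line through $x$ we have $\int|t-y|^{-2}|dy|\to0$. Thus $r$ converges in $L^1$ on that line, the mixed term being estimated by the Cauchy-Schwarz inequality. The kernel $K$ converges boundedly, so each term of the iteration series converges. The same is true for $Y_-$, whose equation is integrated along the same line in the opposite direction.

After normalization, the limits solve Whittaker's equation with indices $k_0$ and $\mu=(a-1)/2$. They behave as $e^{-x/2}x^{k_0}$ in the direction $e^{-i\pi/4}$ and as $e^{x/2}x^{-k_0}$ in the direction $e^{3i\pi/4}$, respectively. These recessive behaviours identify them:
\begin{equation}\label{lim}
t^{k_1}Y_+\to W_{k_0,\mu}(x),\qquad
e^{t/2}t^{-k_1}Y_-\to e^{-i\pi k_0}\,W_{-k_0,\mu}(e^{-i\pi}x).
\end{equation}
The convergence is uniform in $\nu$. As the functions are holomorphic and locally bounded, it is locally uniform in $x$ and extends to derivatives.

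\subsection{Matching with the regular solutions}

Let $Y_0=x^{a/2}[1+O(x)]/\Gamma(a)$ be the Frobenius solution at $x=0$, and let $Y_1$ be its image under (\ref{refl}). Both are continued in the strip $0<\eta(x)<\eta(t)$, which contains the segment $(0,t)$. The energy (\ref{nu}) is an eigenvalue exactly when $Y_0$ and $Y_1$ are proportional. With $[f,g]=fg'-f'g$, this means
\begin{equation}\label{match}
[Y_0,Y_+][Y_1,Y_-]=[Y_0,Y_-][Y_1,Y_+].
\end{equation}
Since $a>0$, for bounded $x$ the solution $Y_0$ is holomorphic in $1/t$ at $1/t=0$, where it equals $M_{k_0,\mu}(x)/\Gamma(a)$. The Wronskians of Whittaker functions are \cite[Sec.~13.14(vi)]{dlmf}
\[
[M_{k,\mu}(x),W_{k,\mu}(x)]=-\frac{\Gamma(a)}{\Gamma(\frac a2-k)},\qquad
[M_{k,\mu}(x),W_{-k,\mu}(e^{-i\pi}x)]=\frac{e^{i\pi a/2}\,\Gamma(a)}{\Gamma(\frac a2+k)} .
\]
Hence, by (\ref{lim}),
\[
A_0:=-t^{k_1}[Y_0,Y_+]\to\frac1{\Gamma(\frac a2-k_0)},\qquad
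B_0:=e^{t/2}t^{-k_1}[Y_0,Y_-]\to\frac{e^{i\pi(\frac a2-k_0)}}{\Gamma(\frac a2+k_0)} .
\]
By symmetry, $A_1=t^{k_0}[Y_1,Y_-]$ and $B_1=-e^{t/2}t^{-k_0}[Y_1,Y_+]$ have the same limits with $(k_1,b)$ in place of $(k_0,a)$. Setting $A=A_0A_1$ and $B=B_0B_1$, we turn Eq.~(\ref{match}) into the exact characteristic equation
\begin{equation}\label{char}
A(t,\nu)=e^{-t}\,t^{4\nu-2\kappa}\,B(t,\nu).
\end{equation}
The functions $A$ and $B$ are holomorphic. As $t\to\infty$ in $S$ they converge, uniformly in $\nu$, to
\begin{equation}\label{AB}
A_\infty=\frac{1}{\Gamma(\kappa+\frac a2-\nu)\,\Gamma(\frac b2-\nu)},\qquad
B_\infty=\frac{e^{i\pi(\frac{a+b}2+\kappa-2\nu)}}{\Gamma(\frac a2-\kappa+\nu)\,\Gamma(\frac b2+\nu)} .
\end{equation}

We call $a=b$, $\kappa=0$ the \emph{symmetric case}. There $H(t)$ commutes with $u\mapsto\pi/2-u$, and $\E_n$ has parity $(-1)^n$ by continuity from $t=0$. The even and odd solutions are $Y_+\pm Y_-$, so Eq.~(\ref{char}) splits into
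\begin{equation}\label{pm}
A_0(t,\nu)=\pm e^{-t/2}\,t^{2\nu}B_0(t,\nu),\qquad[\text{even and odd levels}].
\end{equation}

\subsection{Limits of the levels for real coupling}

Let $\nu_n(t)$ correspond to $\E_n(t)$ by Eq.~(\ref{nu}), and let $t\to+\infty$. From $H_0\geq0$ we get $\E_n\geq-4|\kappa|t$. For an upper bound, use the trial functions $f(\sqrt t\,u)$, with $f$ in a fixed $(n+1)$-dimensional space of smooth functions of compact support in $(1,2)$. On their support $\mathcal V=O(t)$, and the min-max principle gives $\E_n\leq C_nt$.

So $\nu_n(t)$ is bounded. By Eq.~(\ref{char}) its limit points are zeros of $A_\infty$. These are isolated, hence $\nu_n(t)$ converges to one of them, which we call $\sigma_n$. Clearly $\sigma_0\leq\sigma_1\leq\cdots$. By Hurwitz's theorem, exactly one root tends to each simple zero. Applying this to the least zero of $A_\infty$, and to each of Eqs.~(\ref{pm}), we find
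\begin{equation}\label{sigma}
\begin{array}{ll}
\sigma_0<\sigma_1,&\text{if }\kappa+\frac a2\neq\frac b2;\\[1mm]
\sigma_{2n}=\sigma_{2n+1}=\frac a2+n,\quad&\text{in the symmetric case}.
\end{array}
\end{equation}

\section{Continuation of the infinite-series levels}

By Sec.~2.3 we may suppose that $N=-1$. Then only the symmetric case is exceptional. Outside that case we may also suppose, by (\ref{flip}), that $\kappa+a/2\neq b/2$.

The zeros of $A_\infty$ are $\kappa+a/2+n$ and $b/2+n$, and those of $B_\infty$ are $\kappa-a/2-n$ and $-b/2-n$, with $n=0,1,2,\dots$. A common zero would require $N\geq0$. Hence every $\sigma_n$ is a pole, of order one or two, of
\[
g(\nu)=B_\infty(\nu)/A_\infty(\nu).
\]
Outside the symmetric case the pole $\sigma_0$ is simple. Let $Z$ be the set of zeros and poles of $g$. Each argument below starts from finitely many levels, and $M$ is chosen large enough for them.

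\subsection{The spectral curve near the imaginary axis}

Take a closed disc in the $\nu$-plane which avoids $Z$, and a branch of $\log g$ on it. For large $t$, let $\log(B/A)$ be the branch close to $\log g$. Equation (\ref{char}) becomes
\begin{equation}\label{Phi}
\Phi(t,\nu):=t-(4\nu-2\kappa)\log t-\log\frac BA=2\pi ij,\qquad j\text{ an integer}.
\end{equation}
Since $\Phi=t+O(\log|t|)$, a solution with large $t\in S$ has $j$ large and positive, and $|t-2\pi ij|<j$. By Rouch\'e's theorem, for each large $j$ this disc contains exactly one solution $t_j(\nu)$, which is holomorphic in $\nu$. Thus the distant part of $\Sigma$ considered here consists of the graphs $t=t_j(\nu)$.

A fixed path which avoids $Z$ is covered by finitely many discs. For all large $j$, therefore, $t_j$ can be continued along it together with $\log g$. In particular,
\begin{equation}\label{circuit}
\text{a circuit around a pole of $g$ of order $d$ changes $t_j$ into $t_{j\pm d}$,}
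\end{equation}
the sign depending on the orientation. No $t_j$ is constant, because the spectrum is discrete. So the points with $t_j(\nu)\in X$ are isolated, and we always deform paths slightly to avoid them. We also choose base points $\nu_*$ outside the countable set of all such points.

\subsection{The orbits}

Fix a base point $\nu_*\notin Z$ and put $\mathsf P_j=(t_j(\nu_*),\nu_*)$. Apply (\ref{circuit}) to the pole $\sigma_0$. Outside the symmetric case, all $\mathsf P_j$ with large $j$ lie in one component of $\Sigma^\circ$. In the symmetric case they lie in at most two.

We now connect any level $\E_n$ to these points. Let $|\nu-\sigma_n|\leq\rho$ be a disc containing no other point of $Z$. Take a large real $t_0$ such that the circle $|t|=t_0$ avoids $X$, and continue $\nu_n(t)$ along the arc
\begin{equation}\label{arc}
t=t_0e^{i\vartheta},\qquad 0\leq\vartheta\leq3\pi/5 .
\end{equation}
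At the beginning $\nu_n$ is inside the disc. At the end $e^{-t}$ is exponentially large, while on the disc $A$ is bounded and $B$ is bounded away from zero. So Eq.~(\ref{char}) then has no root in the disc, and the continuation must have reached the circle $|\nu-\sigma_n|=\rho$. At the first such moment it lies on a graph $t=t_j(\nu)$, where $j\to\infty$ as $t_0\to\infty$. Following this graph along the circle, and then along a fixed path to $\nu_*$, we arrive at one of the points $\mathsf P_j$ with $j$ large.

There is consequently one orbit outside the symmetric case. In the symmetric case there are at most two, and parity is preserved by continuation. This proves (ii).

\subsection{Closed paths which fix one level}

Let $G_m$ be the subgroup of $G$ which fixes the index $m$. Suppose that no other level in the orbit of $m$ has the limit $\sigma_m$. We claim that
\begin{equation}\label{stab}
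\sigma_n>\sigma_m\quad\Longrightarrow\quad\text{the orbit of $n$ under $G_m$ is infinite.}
\end{equation}

Choose $\rho<(\sigma_n-\sigma_m)/4$ so small that the closed discs of radius $2\rho$ about $\sigma_m$ and $\sigma_n$ contain no other points of $Z$. Call a path in $\Sigma^\circ$ \emph{admissible} if it starts at $(t_0,\nu_n(t_0))$ and satisfies $t\in S$ and $|\nu-\sigma_n|<2\rho$ throughout. Along such a path $e^{-t}t^{4\nu-2\kappa}=A/B$ is bounded. For the same values of $t$ it follows that
\[
\big|e^{-t}t^{4\nu'-2\kappa}\big|\leq C|t|^{-4\rho}\qquad\text{when }|\nu'-\sigma_m|=\rho .
\]
If $T$ is large, Eq.~(\ref{char}) thus has no root on this circle. Hence $\nu_m$ cannot leave the disc $|\nu'-\sigma_m|<\rho$ while $t$ moves along projections of admissible paths.

Suppose that admissible paths $\gamma_0,\dots,\gamma_J$ end at distinct points over the same value of $t$. The projection of $\gamma_l$, followed by the reversed projection of $\gamma_0$, is a closed path. It takes $\E_m$ to a level of the same orbit whose $\nu$ lies in the above disc. For large $t_0$ this can only be $\E_m$. On the other hand, these $J+1$ closed paths take $\E_n$ to distinct levels. It remains to construct the $\gamma_l$ for arbitrary $J$.

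Take $\nu_*$ on the circle $|\nu-\sigma_n|=\rho$. Section 4.2 gives an admissible path to a point $\mathsf P_j$, with $j$ as large as we wish. By (\ref{circuit}), circuits along the same circle prolong it to $\mathsf P_{j+2l}$ for $l=0,\dots,J$. Put $\hat t=t_j(\nu_*)$. On the disc $|\nu-\nu_*|\leq\rho/2$,
\[
\Phi(\hat t,\nu)=2\pi ij-4(\nu-\nu_*)\log\hat t+O(1).
\]
For large $j$, Rouch\'e's theorem gives points $\nu^{(l)}$ in this disc with $\Phi(\hat t,\nu^{(l)})=2\pi i(j+2l)$. They are distinct, and $t_{j+2l}(\nu^{(l)})=\hat t$. Moving from $\nu_*$ to $\nu^{(l)}$ on the graph of $t_{j+2l}$ completes $\gamma_l$. This proves (\ref{stab}).

Now let $O$ be an orbit and $m$ its least element. By (\ref{sigma}), $\sigma_n>\sigma_m$ for all other $n\in O$. A proper block of imprimitivity containing $m$ is moved off itself by some element of $G$, so it is finite by (\ref{finitary}). It is also invariant under $G_m$. By (\ref{stab}) it equals $\{m\}$, and so $G$ is primitive on $O$.

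The Jordan-Wielandt theorem states that a primitive group on an infinite set $O$, containing a nontrivial element of finite support, contains $\Alt(O)$ \cite[Sec.~3.3]{dixon}. Thus the restriction of $G$ to $O$ contains $\Alt(O)$. This proves (iii) when there is one orbit.

\subsection{The case of two orbits}

In the symmetric case we must still show that the even and odd levels can be permuted independently. We first construct a closed path which moves $\E_0$ and fixes $\E_1$.

Near $\nu=a/2$, the ratio $A_0/B_0$ converges to a function with a simple zero at $a/2$ and derivative $-\Gamma(a)$ there. So the ratio has a simple zero $\nu^\circ(t)\to a/2$, holomorphic in $S$. Put $\xi=2[\nu-\nu^\circ(t)]\log t$. Uniformly for bounded $\xi$, Eqs.~(\ref{pm}) take the form
\begin{equation}\label{lambert}
\xi e^{-\xi}\,[1+o(1)]=\pm\zeta(t),\qquad \zeta(t)=-\frac{2}{\Gamma(a)}\,e^{-t/2}\,t^{2\nu^\circ(t)}\log t .
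\end{equation}
Let $\tau$ be the first point of the arc (\ref{arc}) where $|\zeta|=1/10$; then $\operatorname{Re}\tau=O(\log t_0)$. Since $|\xi e^{-\xi}|\geq1/e$ for $|\xi|=1$, each of Eqs.~(\ref{lambert}) has exactly one root in $|\xi|<1$ along the arc up to $\tau$. These roots continue $\E_0$ and $\E_1$.

By Cauchy's estimate, $d\nu^\circ/dt=O(1/t_0)$ near $\tau$. Hence $\zeta(\tau+2s)/\zeta(\tau)\to e^{-s}$ uniformly for bounded $s$. Let $t_0\to\infty$ through a sequence for which $\zeta(\tau)\to\zeta_*$. Equations (\ref{lambert}) converge to $\xi e^{-\xi}=\pm\zeta_*e^{-s}$.

The root of $\xi e^{-\xi}=\zeta$ which vanishes at $\zeta=0$ is holomorphic in the plane cut along $[1/e,\infty)$, and has a square-root branch point at $1/e$ \cite[Sec.~4.13]{dlmf}. Let $\zeta_*e^{-s}$ go from $\zeta_*$ to the vicinity of $1/e$ within $0<|\zeta|<1/e$, turn once around $1/e$, and return the same way. This is a closed path in $s$. It changes the root with the upper sign and restores the root with the lower sign. Both roots are simple along the path, so by Hurwitz's theorem the same happens for the exact equations when $t_0$ is large. Therefore
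\begin{equation}\label{G01}
G_0\neq G_1 .
\end{equation}

Let $O_0$ and $O_1$ be the two orbits. The commutator subgroup $G'$ lies in $\Alt(O_0)\times\Alt(O_1)$ and, by Sec.~4.3, projects onto each factor. The factors are simple. By Goursat's lemma, $G'$ is either the whole product or the graph of an isomorphism between them.

Every such isomorphism is induced by a bijection $h:O_0\to O_1$ \cite[Sec.~8.2]{dixon}. In the second alternative, $h(n)$ is the only point of $O_1$ fixed by the stabilizer of $n$ in $G'$. As $G'$ is normal, $h$ then commutes with the action of all of $G$, and $G_0=G_{h(0)}$. This contradicts (\ref{G01}) if $h(0)=1$, and contradicts (\ref{stab}) if $h(0)\geq3$. So $G'$ is the whole product, and the proof of the theorem is complete.

\section{The trigonometric potentials given in Eq.~(\ref{pot})}

\subsection{Absence of closed forms for infinite series}

The theorem has three consequences for the levels with $n>N$.

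(1) \emph{These levels are algebraically independent over the field of functions meromorphic in the $t$-plane.} Suppose that $\mathcal R(t;\E_{n_1},\dots,\E_{n_q})=0$ for distinct $n_l>N$ and a nonzero polynomial $\mathcal R$ with meromorphic coefficients. Choose disjoint infinite sets $\Omega_l$, each inside the orbit of $n_l$. By (iii), the relation continues to one in which every $n_l$ is replaced by an arbitrary element of $\Omega_l$. Fix a real $t$ where the coefficients are finite and not all zero. Then a nonzero polynomial vanishes on a product of infinite sets, which is impossible.

(2) \emph{For all real $t$ outside a countable set, the numbers $\E_n(t)$ with $n>N$ are algebraically independent over $\mathbb Q(a,b,\kappa,t)$.} There are countably many nonzero polynomials in $t$ and these levels with coefficients in $\mathbb Q(a,b,\kappa)$. By (1), each gives a nonzero real-analytic function of $t$, which has at most countably many zeros.

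(3) \emph{None of these levels is obtained from functions meromorphic in the plane by finitely many arithmetic operations, radicals, compositions, differentiations and integrations.} By Khovanskii's theorem, every function so obtained has a solvable monodromy group \cite{khov}. The group of $\E_n$ contains $\Alt(O)$ and is not solvable.

\subsection{Ushveridze and Razavy potentials}

In the notation of Ref.~\cite{fig}, the two Ushveridze potentials correspond to
\begin{equation}\label{dict}
\begin{array}{lllll}
\mathcal V_1:&a=2\gamma,&b=2\delta,&t=2\beta,&\kappa=\gamma+\delta+\ell;\\[1mm]
\mathcal V_2:&a=2(\beta+\delta+\ell),&b=2\delta,&t=2\gamma,&\kappa=\beta-1 .
\end{array}
\end{equation}
For $\mathcal V_2$ the energy is shifted by an affine function of $t$, which does not affect the conclusions. The replacements $a\to2-a$ and $b\to2-b$ leave the potential unchanged and give the other prefactors used in Ref.~\cite{fig}. The theorem applies to each choice with positive $a$ and $b$, hence to all the bounded solutions considered there for these potentials.

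The Whittaker-Hill equation and the Razavy potential have $a,b\in\{1/2,3/2\}$. For $\kappa\neq0$, each of these four symmetry types has exactly one infinite orbit. For $\kappa=0$ and $a=b$ we recover Sch\"afke's four families of Mathieu eigenvalues.

The second family in (\ref{exc}) is $\mathcal V_1$ with $\gamma=\delta=1/2$ and $\ell$ an integer. For $\ell\neq-1$ this potential is not symmetric under $u\mapsto\pi/2-u$, and yet its spectral curve has three components. Equation (\ref{shift}) shows why: its infinite-series levels are, up to a shift, those of a symmetric potential. By (ii), no other member of the family (\ref{pot}) has such a hidden splitting.

\subsection{Spheroidal equations}

The spin-weighted spheroidal equation \cite{bcc}, with separation constant $\Lambda$, is
\[
\frac{d}{dx}\Big[(1-x^2)\frac{d\mathcal S}{dx}\Big]+\Big[c^2x^2-2csx+s+\Lambda-\frac{(m+sx)^2}{1-x^2}\Big]\mathcal S=0 .
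\]
With $x=2z-1$ and $\mathcal S=z^{(a-1)/2}(1-z)^{(b-1)/2}U$, it becomes Eq.~(\ref{che}) for
\[
\begin{gathered}
a=|m-s|+1,\qquad b=|m+s|+1,\qquad t=4c,\qquad\kappa=-s,\\
\E=4(\Lambda+s+s^2+c^2-2cs)+1 .
\end{gathered}
\]
Here $(a+b)/2>|\kappa|$, so $N=-1$, and the parameters are exceptional only for $s=0$. Thus, for fixed $m$ and $s\neq0$, all the separation constants are branches of one function of $c$. For $s=0$ there is one function for each parity.

\section{Remarks on the hyperbolic potentials}

Reference \cite{fig} also considers Xie's potential, $-v_1\operatorname{sech}^6u-v_2\operatorname{sech}^4u-v_3\operatorname{sech}^2u$ with $v_1>0$. At a fixed energy $-\tau^2$, $\tau>0$, the variable $z=\tanh^2u$ leads to Eq.~(\ref{che}) with
\[
a=\tfrac12\text{ or }\tfrac32,\qquad b=1+\tau,\qquad v_1=t^2,\qquad v_2=-t^2-4\kappa t,\qquad \E=v_3+\tfrac14 .
\]
The two values of $a$ give the even and odd states. For fixed $\kappa$ and $\tau$, the theorem and Sec.~5.1 therefore describe the values of $v_3$ which support a bound state of that energy, as functions of $t$.

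For Downing's potential, also treated in Ref.~\cite{fig}, $\kappa$ is proportional to $t$ and one exponent varies with the energy. That problem is not covered by the theorem.

\section{Conclusions}

The finite and infinite series of Ref.~\cite{fig} belong to different irreducible components of the spectral curve, and all the components have been listed. The finite series account for the $N+1$ lowest levels, which are the branches of one algebraic function. The remaining levels satisfy no algebraic relation and have no expression by quadratures. In this sense, quasi-exact solvability already gives every level of these potentials that can be written in closed form as a function of the coupling.

The main step was to solve Eq.~(\ref{char}) for the coupling. The number of infinite components is then decided by the orders of the zeros and poles of a ratio of four gamma functions. It is not necessary to locate all the branch points.

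Some questions remain open. On the finite orbit we have proved transitivity, but we have not determined the Galois group. On the infinite orbits we have not decided whether odd permutations also occur; this does not affect what can be prescribed for any finite set of levels. Finally, Sec.~3.3 uses self-adjointness, so complex values of $a$, $b$ and $\kappa$ would need another argument.

\end{document}
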